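\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\dive{\mathop{\rm div}\nolimits}
\def\<{\langle}
\def\>{\rangle}

\title[Low frequency resolvent estimates by one multiplier]{Low frequency resolvent estimates for long range metrics by one explicit multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the resolvent estimates of Bony and H\"afner for a long range metric perturbation $P$ of the Laplacian on $\R^d$, $d\ge 3$. They include the bound
\begin{equation*}
\sup_{z\in\C\setminus\R,\ \vert z\vert<1}\big\Vert\<x\>^{-\alpha}(P-z)^{-1}\<x\>^{-\beta}\big\Vert<\infty
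\end{equation*}
for $\alpha,\beta>1/2$ with $\alpha+\beta>2$. The uniformity as $z\to0$ comes from Hardy's inequality and one integration by parts against an explicit multiplier.
\end{abstract}

\maketitle

\section{Introduction}

The resolvent of a long range perturbation of the Laplacian is usually studied near zero energy through Mourre theory. Bony and H\"afner \cite{BoHa1} use a conjugate operator depending on the energy, weighted bounds on spectral cutoffs from \cite{BoHa2}, and a dyadic sum. The underlying commutator estimate was simplified by Vasy and Wunsch \cite{VaWu1}. Bouclet \cite{Bo} and Bouclet and Royer \cite{BoRo} apply Mourre theory to a model operator and recover the compact region by a compactness argument; the second paper reaches the weights $\alpha=\beta=1$. Bouclet and Burq \cite{BoBu} combine it with a rescaled pseudodifferential calculus and heat flow bounds, and also treat powers of the resolvent. A second line of work relies on the multipliers of Morawetz \cite{Mor}. These were applied to the Helmholtz equation by Perthame and Vega \cite{PeVe}, and to variable coefficients satisfying quantitative restrictions in \cite{CDL}. Low frequency estimates with no restriction on the geometry of a compact region are obtained with multipliers in \cite{RoTa}, \cite{VaWu2}, \cite[Section~6]{Mos} and \cite{MST}. The purpose of this note is to derive the whole theorem of \cite{BoHa1} from a single multiplier, given by a closed formula.

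Let $d\ge3$, let $b$ be a smooth real function on $\R^d$ and let $G$ be a smooth function on $\R^d$ with values in the real symmetric $d\times d$ matrices. We study
\begin{equation}\label{defP}
P=-b\dive(G\nabla b),\qquad\text{that is}\qquad Pv=-b\dive\big(G\nabla(bv)\big).
\end{equation}
The coefficients are supposed to be uniformly positive,
\begin{equation}\tag{H1}\label{H1}
G(x)\ge c_0I_d\quad\text{and}\quad b(x)\ge c_0\qquad\text{for some }c_0>0\text{ and all }x\in\R^d,
\end{equation}
and to satisfy, for some $\rho>0$ and every $\gamma\in\N^d$,
\begin{equation}\tag{H2}\label{H2}
\vert\partial^\gamma(G(x)-I_d)\vert+\vert\partial^\gamma(b(x)-1)\vert\lesssim\<x\>^{-\rho-\vert\gamma\vert}.
\end{equation}
Then $P$ is self-adjoint and nonnegative on $L^2(\R^d)$, with domain $H^2(\R^d)$. Neither smallness nor non-trapping is assumed.

\begin{theorem}[Bony--H\"afner]\sl\label{th1}
Let $d\ge3$ and let $P$ be given by \eqref{defP}, with \eqref{H1} and \eqref{H2}. The following estimates are uniform in $z\in\C\setminus\R$ with $\vert z\vert<1$.

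$i)$ If $\varepsilon>0$, then
\begin{equation}\label{e1}
\big\Vert\<x\>^{-1/2-\varepsilon}(\sqrt P-z)^{-1}\<x\>^{-1/2-\varepsilon}\big\Vert\lesssim1.
\end{equation}

$ii)$ If $\varepsilon>0$, then
\begin{equation}\label{e2}
\big\Vert\<x\>^{-1/2-\varepsilon}(P-z)^{-1}\<x\>^{-1/2-\varepsilon}\big\Vert\lesssim\vert z\vert^{-1/2}.
\end{equation}

$iii)$ If $\alpha,\beta>1/2$ and $\alpha+\beta>2$, then
\begin{equation}\label{e3}
\big\Vert\<x\>^{-\alpha}(P-z)^{-1}\<x\>^{-\beta}\big\Vert\lesssim1.
\end{equation}
\end{theorem}

\begin{remark}\sl\label{rem1}
$i)$ Near $z=0$, our proof uses no Mourre theory, spectral cutoff, dyadic decomposition or compactness argument. The constants there can be computed from $d$, the exponents of the weights, $c_0$, $\rho$ and the bounds \eqref{H2} with $\vert\gamma\vert\le1$.

$ii)$ For $z$ bounded away from $0$, the theorem reduces to the classical limiting absorption principle at positive energies, which we quote as Proposition~\ref{LAP}. This input is needed in \cite{BoHa1} too, since the Mourre estimate used there is stated for small energies only. It gives no information as $z\to0$.
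\end{remark}

Our multiplier is a radial vector field which vanishes on a large ball, plus a function which is constant on that ball. In the ball it produces nothing but the Dirichlet form, which is positive whatever the metric is. Outside, positivity amounts to three inequalities between powers of $\vert x\vert$. The remaining error is absorbed when the frequency is small. The general strategy is not ours. Cutting off the Morawetz field and controlling the error at low frequency is the idea of \cite{VaWu2}, and Lemma~\ref{Lem1} below is a stationary counterpart of the low frequency local energy estimates of \cite{Mos,MST}, which are the closest results. The imaginary part of $z$ is handled by pairing the equation with its solution, as in \cite{PeVe}. What we add is the choice \eqref{mult}, which treats all $d\ge3$ and all $\rho>0$ in one computation, and the direct passage from there to \eqref{e1}--\eqref{e3}.

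\section{Proof of the results}

We write $(\cdot,\cdot)$ for the scalar product of $L^2(\R^d)$, linear in its first argument. We shall use Hardy's inequality
\begin{equation}\label{hardy}
\big\Vert\,\vert x\vert^{-1}u\big\Vert\le\frac2{d-2}\Vert\nabla u\Vert,\qquad u\in H^1(\R^d),
\end{equation}
and the following standard fact. It is the limiting absorption principle away from eigenvalues (see \cite{JMP} or \cite[Section~30.2]{Ho}), combined with the absence of positive eigenvalues \cite{KoTa}.

\begin{proposition}\sl\label{LAP}
Assume \eqref{H1} and \eqref{H2}. For every $s>1/2$ and every compact interval $J\subset\,]0,+\infty[$,
\begin{equation*}
\sup_{\re z\in J,\ \im z\neq0}\big\Vert\<x\>^{-s}(P-z)^{-1}\<x\>^{-s}\big\Vert<\infty.
\end{equation*}
\end{proposition}

Put $L=-\dive(G\nabla)$ and $w=b^{-2}$, so that
\begin{equation}\label{conj}
P-z=b(L-zw)b.
\end{equation}
Fix $0<\delta\le\min(\rho,1/2)$. After a dilation, we will be able to assume that
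\begin{equation}\label{small}
\vert G-I_d\vert+\vert w-1\vert+\vert x\vert\big(\vert\nabla G\vert+\vert\nabla w\vert\big)\le\eta\vert x\vert^{-\delta}\qquad\text{for }\vert x\vert\ge1,
\end{equation}
with $\eta$ as small as we wish. With $r=\max(1,\vert x\vert)$, the multiplier is
\begin{equation}\label{mult}
Mu=X\cdot\nabla u+qu,\qquad X=h\,\frac xr,\qquad h=2-r^{-\delta}-r^{-1},\qquad q=\frac{d-1}{2r}\big(2-r^{-\delta}\big).
\end{equation}
Both $X$ and $q$ are Lipschitz, with $\vert X\vert\le2$ and $0<q\le(d-1)/r$. On the unit ball, $X=0$ and $q=(d-1)/2$. The terms $r^{-\delta}$ in \eqref{mult} provide the margin which absorbs the long range errors. For $\lambda\ge0$, let
\begin{equation*}
e_\lambda(u)=r^{-1-\delta}\big(\vert\nabla u\vert^2+(\lambda+r^{-2})\vert u\vert^2\big),\qquad N_\lambda(u)^2=\int_{\R^d}e_\lambda(u)\,dx.
\end{equation*}

\begin{lemma}\sl\label{Lem1}
There is $\eta>0$, depending only on $d$ and $\delta$, with the following property. If \eqref{H1}, \eqref{H2} and \eqref{small} hold, then there is $\lambda_0>0$ such that
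\begin{equation}\label{pos}
N_\lambda(u)^2\lesssim\re\big((L-\lambda w)u,Mu\big),
\end{equation}
uniformly in $0\le\lambda\le\lambda_0$ and $u\in H^2(\R^d)$.
\end{lemma}

\begin{proof}
By density we may take $u\in C_0^\infty(\R^d)$. We also suppose $\lambda\le1$. Let $X'$ be the Jacobian matrix of $X$, which is symmetric, and let $m=q-\frac12\dive X$. We have
\begin{align*}
\re\big(G\nabla u\cdot\nabla\overline{Mu}\big)={}&\re(G\nabla u\cdot X'\nabla\bar u)+\tfrac12X\cdot\nabla(G\nabla u\cdot\nabla\bar u)\\
&+\big(qG-\tfrac12X\cdot\nabla G\big)\nabla u\cdot\nabla\bar u+\tfrac12G\nabla q\cdot\nabla\vert u\vert^2,\\
\re\big(wu\,\overline{Mu}\big)={}&\tfrac12wX\cdot\nabla\vert u\vert^2+qw\vert u\vert^2.
\end{align*}
We integrate by parts the terms containing $\nabla(G\nabla u\cdot\nabla\bar u)$ or $\nabla\vert u\vert^2$. As $X$ is Lipschitz, the only boundary term comes from $\nabla q$, which is $0$ inside the unit sphere and $-\frac12(d-1)(1-\delta)x$ on its outer side. Thus
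\begin{equation}\label{ident}
\begin{aligned}
\re\big((L-\lambda w)u,Mu\big)={}&\frac{d-1}2\int_{\vert x\vert<1}\big(G\nabla u\cdot\nabla\bar u-\lambda w\vert u\vert^2\big)\,dx\\
&+\frac{(d-1)(1-\delta)}4\int_{\vert x\vert=1}(Gx\cdot x)\vert u\vert^2\,d\sigma+\int_{\vert x\vert>1}Q\,dx,
\end{aligned}
\end{equation}
where
\begin{equation*}
Q=\re(G\nabla u\cdot X'\nabla\bar u)+\big(mG-\tfrac12X\cdot\nabla G\big)\nabla u\cdot\nabla\bar u-\lambda\big(mw-\tfrac12X\cdot\nabla w\big)\vert u\vert^2+\tfrac12(Lq)\vert u\vert^2.
\end{equation*}

Consider first the region $\vert x\vert>1$. If $G$ and $w$ are replaced by $I_d$ and $1$, then $Q$ becomes
\begin{equation*}
Q_0=(h'+m)\vert\partial_ru\vert^2+(h/r+m)\big(\vert\nabla u\vert^2-\vert\partial_ru\vert^2\big)-\lambda m\vert u\vert^2-\tfrac12(\Delta q)\vert u\vert^2.
\end{equation*}
From $h'=\delta r^{-1-\delta}+r^{-2}$, $\dive X=h'+(d-1)h/r$ and $\Delta r^{-k}=k(k+2-d)r^{-k-2}$, we find
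\begin{align*}
-2m&=\delta r^{-1-\delta}-(d-2)r^{-2},\\
2(h'+m)&=\delta r^{-1-\delta}+d\,r^{-2}\ \ge\ \delta r^{-1-\delta},\\
2(h/r+m)&=4r^{-1}-(2+\delta)r^{-1-\delta}+(d-4)r^{-2}\ \ge\ (1-\delta)r^{-1}\ \ge\ \delta r^{-1-\delta},\\
-\Delta q&=\tfrac{d-1}2\Big((d-3)\big(2-(1+\delta)r^{-\delta}\big)r^{-3}+\delta(1+\delta)r^{-3-\delta}\Big)\ \ge\ \delta r^{-3-\delta},
\end{align*}
since $d\ge3$, $\delta\le1/2$ and $r\ge1$. Hence $2Q_0\ge\delta e_\lambda(u)-(d-2)\lambda r^{-2}\vert u\vert^2$. Moreover $X$, $rX'$, $rm$, $r^2\nabla q$ and $r^3\nabla^2q$ are bounded in this region by constants depending only on $d$. So \eqref{small} gives $\vert Q-Q_0\vert\le C_d\,\eta\,e_\lambda(u)$. With $\eta=\delta/(4C_d)$, we obtain
\begin{equation}\label{ext}
Q\ge\frac\delta4\,e_\lambda(u)-\frac{d-2}2\,\lambda r^{-2}\vert u\vert^2\qquad\text{for }\vert x\vert>1.
\end{equation}

On the unit ball, $\dive(x\vert u\vert^2)\ge(d-1)\vert u\vert^2-\vert\nabla u\vert^2$. Integrating this inequality, we get
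\begin{equation}\label{int}
\int_{\vert x\vert<1}e_\lambda(u)\,dx\lesssim\int_{\vert x\vert<1}\vert\nabla u\vert^2\,dx+\int_{\vert x\vert=1}\vert u\vert^2\,d\sigma.
\end{equation}
By \eqref{H1} and \eqref{ident}--\eqref{int}, there are $c,C>0$, independent of $\lambda$ and $u$, such that
\begin{equation*}
\re\big((L-\lambda w)u,Mu\big)\ge cN_\lambda(u)^2-C\int_{\R^d}\lambda r^{-2}\vert u\vert^2\,dx.
\end{equation*}
Finally, with $\theta=(1-\delta)/2$,
\begin{equation*}
\lambda r^{-2}=\lambda^\theta r^{-1-\delta}\,\lambda^{1-\theta}(r^{-2})^\theta\le\lambda^\theta r^{-1-\delta}(\lambda+r^{-2}).
\end{equation*}
The last integral is therefore at most $\lambda^\theta N_\lambda(u)^2$, and \eqref{pos} holds as soon as $C\lambda^\theta\le c/2$.
\end{proof}

We now pass from real to complex energies.

\begin{lemma}\sl\label{Lem2}
Assume \eqref{H1} and \eqref{H2}, and let $s>1/2$. Uniformly in $z\in\C\setminus\R$ with $\vert z\vert<1$,
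\begin{equation}\label{main}
\vert z\vert^{1/2}\big\Vert\<x\>^{-s}(P-z)^{-1}\<x\>^{-s}\big\Vert+\big\Vert\<x\>^{-s-1}(P-z)^{-1}\<x\>^{-s}\big\Vert\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
It is enough to prove \eqref{main} for $\vert z\vert\le\lambda_1$, with some $\lambda_1\in\,]0,1[$. Indeed, if $\lambda_1<\vert z\vert<1$, then either $\re z\in[\lambda_1/2,1]$ and Proposition~\ref{LAP} applies, or $z$ is at distance at least $\lambda_1/2$ from $[0,+\infty[$. As the estimate gets stronger when $s$ decreases, we may also suppose that $s=(1+\delta)/2$ with $0<\delta\le\min(\rho,1/2)$.

For $R\ge1$, the unitary dilation $u\mapsto R^{d/2}u(R\,\cdot)$ transforms $R^2P$ into the operator \eqref{defP} with coefficients $G(R\,\cdot)$ and $b(R\,\cdot)$, and $\<x\>$ into the equivalent weight $\<Rx\>$. By \eqref{H1} and \eqref{H2}, the new coefficients satisfy \eqref{small} with $\eta=O(R^{-\rho})$. Fixing $R$ large, we may thus assume that Lemma~\ref{Lem1} applies.

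Let $\lambda=\vert z\vert\le\lambda_0$ and $g\in L^2(\R^d)$. By \eqref{conj}, the function $u=b(P-z)^{-1}\<x\>^{-s}g\in H^2(\R^d)$ solves
\begin{equation*}
(L-zw)u=f,\qquad f=b^{-1}\<x\>^{-s}g.
\end{equation*}
Write $N=N_\lambda(u)$, which is finite, and set $a=(Lu,u)\ge0$ and $p=(wu,u)\ge0$. Since $\vert Mu\vert\lesssim\vert\nabla u\vert+\vert u\vert/r$, we have $\Vert r^{-s}Mu\Vert\lesssim N$ and, by \eqref{hardy}, $\Vert Mu\Vert\lesssim\Vert\nabla u\Vert\lesssim\sqrt a$. Inserting $(L-\lambda w)u=f+(z-\lambda)wu$ in \eqref{pos} gives
\begin{equation}\label{step}
N^2\lesssim\Vert r^sf\Vert N+\vert z-\lambda\vert\sqrt{ap}.
\end{equation}
To bound the last term, let $F=\vert(f,u)\vert=\vert a-zp\vert$. As $\lambda=\vert z\vert$, the triangle inequality gives $\vert a-\lambda p\vert\le F$, and then
\begin{equation*}
\vert z-\lambda\vert\,p\le2F,\qquad\vert z-\lambda\vert\,a\le\vert z-\lambda\vert(\lambda p+F)\le4\lambda F.
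\end{equation*}
Consequently
\begin{equation*}
\vert z-\lambda\vert\sqrt{ap}\le\sqrt{8\lambda}\,F\le\sqrt{8\lambda}\,\Vert r^sf\Vert\,\Vert r^{-s}u\Vert\le\sqrt8\,\Vert r^sf\Vert N.
\end{equation*}
Now \eqref{step} yields $N\lesssim\Vert r^sf\Vert\lesssim\Vert g\Vert$. This is \eqref{main}, because $\lambda^{1/2}\Vert r^{-s}u\Vert+\Vert r^{-s-1}u\Vert\le2N$ and $r$ is comparable to $\<x\>$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Part $ii)$ is contained in \eqref{main}.

For $iii)$, choose $s>1/2$ with $s\le\min(\alpha,\beta)$ and $2s+1\le\alpha+\beta$. The family
\begin{equation*}
T(\zeta)=\<x\>^{-s-\zeta}(P-z)^{-1}\<x\>^{-s-1+\zeta}
\end{equation*}
is bounded and weakly continuous on the strip $0\le\re\zeta\le1$, and holomorphic in its interior. On the line $\re\zeta=1$, we have $\Vert T(\zeta)\Vert\lesssim1$ uniformly in $z$, by \eqref{main}. The same holds on $\re\zeta=0$, by taking the adjoint of \eqref{main} at $\bar z$. The three lines theorem extends this bound to the strip. For $\zeta=\min(1,\alpha-s)$ we have $s+\zeta\le\alpha$ and $s+1-\zeta\le\beta$, and \eqref{e3} follows.

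For $i)$, note that \eqref{hardy} and \eqref{H1} give $\Vert\<x\>^{-1}v\Vert\lesssim\Vert\nabla(bv)\Vert\lesssim\Vert\sqrt Pv\Vert$, that is $\<x\>^{-2}\lesssim P$. The square root being operator monotone, $\<x\>^{-1}\lesssim\sqrt P$. If $\zeta\in\C\setminus\R$, $\re\zeta\ge0$ and $v=(\sqrt P+\zeta)^{-1}\<x\>^{-1/2}g$ with $g\in L^2(\R^d)$, we deduce
\begin{equation*}
\big\Vert\<x\>^{-1/2}v\big\Vert^2\lesssim\re\big((\sqrt P+\zeta)v,v\big)\le\Vert g\Vert\,\big\Vert\<x\>^{-1/2}v\big\Vert.
\end{equation*}
Hence, uniformly in such $\zeta$,
\begin{equation}\label{ell}
\big\Vert\<x\>^{-1/2}(\sqrt P+\zeta)^{-1}\<x\>^{-1/2}\big\Vert\lesssim1.
\end{equation}
Taking $\zeta=-z$ proves \eqref{e1} when $\re z\le0$. When $\re z>0$, we have $z^2\notin\R$ and
\begin{equation*}
(\sqrt P-z)^{-1}=(\sqrt P+z)^{-1}+2z(P-z^2)^{-1}.
\end{equation*}
The first term is controlled by \eqref{ell}, and the second by \eqref{e2} at the point $z^2$.
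\end{proof}

\end{document}
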